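# Krylov's boundary gradient theorem with $L^n$ coefficients: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Moreira and Wang proved boundary differentiability for viscosity solutions of Pucci inequalities with drift and source in $L^q$, $q>n$, and $C^{1,\mathrm{Dini}}$ boundary data. We determine exactly which drifts and sources in the critical space $L^n$ admit this conclusion. The condition is the convergence of a Wiener-type series, and the same series characterizes the Hopf–Oleinik lemma. The main tool is that every $W^{2,n}$ function becomes $C^1$ after adding a small Pucci supersolution. This tool also proves the Aleksandrov–Bakelman–Pucci (ABP) principle for $L^n$-viscosity solutions with $L^n$ drift.

## 1. Introduction

Let $n\ge2$ and $0<\lambda\le\Lambda$. Write $\mathcal M^\pm v$ for the Pucci operators applied to $D^2v$. Put $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$, and let $\langle F\rangle_E$ denote the mean of $F$ over $E$.

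Given $\gamma\ge0$ and $f$, a continuous function $u$ is a *$(\gamma,f)$-subsolution* if $\mathcal M^+u+\gamma|Du|\ge-|f|$ in the $L^n$-viscosity sense. This means that
$$\operatorname*{ess\,limsup}_{x\to y}\big(\mathcal M^+\psi+\gamma|D\psi|+|f|\big)\ge0$$
whenever $\psi\in W^{2,n}_{\rm loc}$ and $u-\psi$ has a local maximum at $y$. The class $S^*(\gamma,f)$ consists of those $u$ for which both $u$ and $-u$ are subsolutions.

A *modulus* is a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$. An open set $\Omega$ is *$\omega$-flat* if
$$\{x\in B_1:x_n>|x|\omega(|x|)\}\subset\Omega\subset\{x\in B_1:x_n>-|x|\omega(|x|)\}.$$
The boundary values of $u$ are *$C^{1,\omega}$ at $0$* if $u-\ell=O(|x|\omega(|x|))$ on $\partial\Omega\cap B_1$ for some affine function $\ell$.

### Previous results

Braga, Moreira and Wang [BMW] extended the estimates of Krylov [Kr] and Ladyzhenskaya–Ural'tseva [LU] as follows. Let $u\in S^*(\gamma,f)$ in $B_1^+$, with $\gamma,f\in L^q$ and $q>n$. Suppose its boundary values are $C^{1,\omega}$ at $0$, where $\omega$ is Dini and satisfies two further structural conditions. Then
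$$|u-\ell-ax_n|\le C|x|\Big(|x|^{\beta_*}+\int_0^{|x|}\frac{\omega(t)}t\,dt\Big).\tag{1.1}$$
Here $\beta_*\le1-n/q$ and $\beta_*<\alpha_0$, where $\alpha_0$ is Krylov's exponent for $\gamma=f=0$.

For $q=n$ differentiability can fail. The best positive results I know at this exponent assume either membership in the Lorentz space $L^{n,1}$ or the Dini condition
$$\int_0^1\|h\|_{L^n(B_r)}\frac{dr}r<\infty.\tag{D}$$

- Without drift, differentiability and Lipschitz bounds under (D) for $f$ are due to Ma–Wang [MW] and Lian–Zhang [LZ]. For $f\in L^{n,1}$, see [AB, Ku].
- For strong solutions of linear equations with drift $b\in L^n$, Nazarov [N], improving on Safonov [Sa], proved the Hopf lemma and the Lipschitz bound. Huang [H], improving on [HZZ], proved differentiability. They assume (D) for $f$ and for the normal component $b_n$.
- For $L^n$-viscosity solutions with $\gamma\in L^n$, even the ABP principle was left open by Koike–Święch [KS]. Święch [Sw] recently proved it when $\gamma^n\log^{n-1}(1+\gamma)\in L^1$.

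### New results

Let $A=\{\frac12\le|x|<1\}$, $A^+=A\cap\{x_n>0\}$ and $A_k^+=2^{-k}A^+$. For $0\le h\in L^n(B_1)$ and $k\ge0$, put $h_k(x)=2^{-k}h(2^{-k}x)$ and solve the drift-free problem
$$\mathcal M^+w_k=-h_k\mathbf 1_A\ \text{ in }B_8^+,\qquad w_k=0\ \text{ on }\partial B_8^+.$$
Define
$$\kappa_k(h)=w_k(2e_n),\qquad \mathcal K(h)=\sum_{k\ge0}\kappa_k(h).$$

**Theorem 1 (the criterion).** *Let $\gamma,f\in L^n(B_1)$ with $\gamma\ge0$, and let $\omega$ be a modulus. The following are equivalent.*

*(a) $\omega$ is Dini and $\mathcal K(\gamma+|f|)<\infty$.*

*(b) For every $\omega$-flat $\Omega$, every $u\in C(\overline\Omega)\cap S^*(\gamma,f)$ whose boundary values are $C^{1,\omega}$ at $0$ is differentiable at $0$.*

*(c) For $\Omega=B_1^+$, every such $u$ satisfies $\liminf_{t\downarrow0}|u(te_n)-u(0)|/t<\infty$.*

*The same series decides the Hopf–Oleinik lemma. Suppose that $\mathcal K(\gamma)<\infty$, $\omega$ is Dini and $\Omega$ is $\omega$-flat. If $u\in C(\overline\Omega)$ is positive in $\Omega$ and $-u$ is a $(\gamma,0)$-subsolution, then $\liminf_{t\downarrow0}u(te_n)/t>0$. If $\mathcal K(\gamma)=\infty$, this fails for some positive $u\in S^*(\gamma,0)$ in $B_1^+$ that vanishes on $B_1'$.*

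The implication (a)$\Rightarrow$(b) is quantitative. For $0<\alpha<\alpha_0$ set
$$\sigma(r)=\|h\|_{L^n(B_r)}+\sum_{2^{-k}\le r}\big(\kappa_k(h)+\omega(2^{-k})\big),\qquad \vartheta(r)=r^\alpha\Big(1+\int_r^1\frac{\sigma(t)}{t^{1+\alpha}}\,dt\Big).$$
Both tend to $0$ with $r$ when $\mathcal K(h)<\infty$ and $\omega$ is Dini.

**Theorem 2 (the estimate).** *Let $\mathcal K(h)<\infty$, let $\omega$ be Dini, and let $\Omega$ be $\omega$-flat. Suppose that $u\in C(\overline\Omega)\cap S^*(h,Nh)$, that $\ell$ is affine, and that*
$$\sup|u|+|D\ell|\le N,\qquad |u-\ell|\le N|x|\omega(|x|)\ \text{ on }\partial\Omega\cap B_1.$$
*Then there is a number $a$, with $|a|\le CN$, such that*
$$|u(x)-\ell(x)-ax_n|\le CN|x|\,\vartheta(|x|)\quad\text{in }\Omega.$$
*The constant $C$ depends only on $n,\lambda,\Lambda,\alpha$ and a radius $r_0$ with $\sigma(r_0)\le\sigma_0(n,\lambda,\Lambda,\alpha)$.*

This contains (1.1). Take $h=\gamma+|f|/N$ with $N\ge\|f\|_q$. Then $\sigma(r)\le C(r^{1-n/q}+\omega(r)+\int_0^r\omega\,dt/t)$. The structural conditions in [BMW] make $\omega(t)t^{-\beta_*}$ nonincreasing up to a constant, so any $\alpha\in(\beta_*,\alpha_0)$ gives (1.1).

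The series can be estimated explicitly. Below, $p_0\in(n/2,n)$ is the universal exponent from Section 2.

**Proposition 3.**

*(i) If $\lambda=\Lambda$, then $\mathcal K(h)\asymp\int_{B_1^+}x_n|x|^{-n}h\,dx$. In general $\mathcal K(h)$ is at least a constant times this integral.*

*(ii) If $p_0\le p<n$ and $0\le\beta<2-n/p$, then*
$$\kappa_k(h)\le C_{p,\beta}\,2^{-k}\big\langle (x_n/|x|)^{\beta p}h^p\big\rangle_{A_k^+}^{1/p}.$$

*(iii) If $h_k\mathbf 1_A=(a_k/t_k)\mathbf 1_{B(3e_n/4,\,t_k)}$ with $a_k\ge0$ and $0<t_k\le1/16$, then $\kappa_k(h)\asymp a_k\,t_k^{(n-1)\lambda/\Lambda}$.*

By (ii), condition (D) implies $\mathcal K(h)<\infty$. So does $h\in L^{n,1}$, by the rearrangement estimate in [DKM].

Neither condition is necessary. In (iii) take $a_k=1/k$ and $t_k=(\log k)^{-s}/16$ for $k\ge3$, with $s>0$. Then $h\in L^n\setminus L^{n,1}$ and (D) fails. Krylov's theorem holds for this drift exactly when $s(n-1)\lambda>\Lambda$. In particular, any exact criterion must depend on the ellipticity ratio.

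The proofs rest on the following substitute for the false embedding $W^{2,n}\subset C^1$.

**Theorem 4 (one-sided correction).** *Let $\|v\|_{W^{2,n}(B_1)}\le E$ and $M\ge1$. There is $\eta\in W^{2,n}(B_1)$ such that $\mathcal M^+\eta\le0$ a.e., $v+\eta\in C^1(\overline B_1)$, and*
$$|D(v+\eta)|\le CME,\qquad |\eta|\le Ce^{-cM}E,\qquad\|\eta\|_{W^{2,n}}\le CE.$$
*The constants $c,C>0$ depend only on $n,\lambda,\Lambda$.*

It also removes the logarithm from the theorem of [Sw].

**Theorem 5 (critical ABP principle).** *Let $U$ be bounded and open, let $\gamma,f\in L^n(U)$, and let $u\in C(\overline U)$ be a $(\gamma,f)$-subsolution with upper contact set $\Gamma$. Then*
$$\max_{\overline U}u\le\max_{\partial U}u+C(n,\lambda,\|\gamma\|_n)\,\operatorname{diam}(U)\,\|f\|_{L^n(\Gamma)}.$$

The exponential bound in Theorem 4 is the reason a drift-free test can be exact. On the $k$-th dyadic annulus, where $h$ has $L^n$ norm $\varepsilon_k$, it lets us treat the drift as a source with error $O(\varepsilon_k^n)$. These errors are summable for every $h\in L^n$.

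Our criterion concerns the whole class $S^*(\gamma,f)$. We do not treat refinements that use the direction of a particular drift [N, H], drifts outside $L^n$ [N], or Reifenberg-type boundaries [LXZ].

## 2. Standard tools

Constants $c,C$ are universal, meaning that they depend only on $n,\lambda,\Lambda$, unless indicated otherwise. Matrices carry the operator norm. The definition of a subsolution immediately gives the following.

**(MP)** Let $U$ be bounded and let $u\in C(\overline U)$ be a $(\gamma,f)$-subsolution. Suppose $\psi\in W^{2,n}_{\rm loc}(U)\cap C(\overline U)$ satisfies $\mathcal M^+\psi+\gamma|D\psi|+|f|\le-s$ a.e. for some $s>0$. Then $u-\psi$ attains its maximum on $\partial U$.

We use these known facts about equations without drift.

**(F1)** On a bounded convex domain $D$, the problems $\mathcal M^\pm w=-g\in L^n$, $w|_{\partial D}=0$, have unique solutions in $W^{2,n}_{\rm loc}(D)\cap C(\overline D)$ [CCKS]. Write $G_Dg$ for the solution with $\mathcal M^+$. For $g\ge0$ it is nonnegative, monotone in $g$ and $D$, and sublinear in $g$. There is a universal $p_0\in(n/2,n)$ such that $|w|\le C\|g\|_{p_0}$, where $C$ also depends on $\operatorname{diam}D$ [FS, Es].

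**(F2)** For $p_0\le p<\infty$, such solutions satisfy $\|w\|_{W^{2,p}}\le C_p(\sup|w|+\|g\|_p)$. This holds locally in the interior, locally up to a flat boundary portion on which $w=0$, and globally when $D$ is a ball [CC, Es, W].

**(F3)** Nonnegative solutions of $\mathcal M^+w=0$ satisfy Harnack's inequality. Subsolutions satisfy the local maximum principle with any positive exponent [CC, Chapter 4].

**(F4)** Suppose $z\ge0$ and $\mathcal M^-z\le-\mathbf 1_E$ in $B_1$, where $E\subset\overline B_{1/2}$ and $|E|\ge\frac12|B_{1/2}|$. Then $z\ge c$ in $B_{1/2}$ [FS, Si].

**(F5)** Suppose $\mathcal M^-v\le0\le\mathcal M^+v$ in $B_1^+$ in the viscosity sense, and $v$ vanishes continuously on $B_1'$. Then $|v-ax_n|\le C|x|^{1+\alpha_0}\sup|v|$ for some $a$ [Kr, SS]. Any exponent $\alpha_0\in(0,1)$ with this property may be used in Theorem 2.

In Section 7 we also use the ABP principle [GT, Theorem 9.1] and Harnack's inequality [Sa] for *strong* solutions with $L^n$ drift.

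## 3. Proof of Theorem 4

As in Bourgain–Brezis [BB], we first solve the problem up to a small error and then iterate. Step 1 below is a form of Lipschitz truncation. The telescoping in Step 2 was suggested by Stolyarov's proof of Maz'ya's $\Phi$-inequalities [St].

**Lemma 3.1.** *Let $\delta>0$, let $M\ge1$ be an integer, and let $v\in C_c^\infty(B_2)$ satisfy $\|D^2v\|_n\le1$. There is $\eta\in C^{1,1}(\mathbb R^n)$ such that, with $g=(\mathcal M^+\eta)^+$,*
$$|D(v+\eta)|\le C_\delta M,\quad\|D^2\eta\|_n\le C_\delta,\quad\|g\|_n\le\delta,\quad\sup|\eta|+|\{g>0\}|\le C_\delta2^{-M}.$$

*Proof.* **Step 1: decomposition of the gradient.** Let $F=|D^2v|$, and let $F^*$ be its uncentered maximal function over open balls. For $k\in\mathbb Z$ put $T_k=2^{kn}$, $O_k=\{F^*>T_k\}$, and
$$r_k(x)=\sup\{(t-|x-y|)^+:\langle F\rangle_{B(y,t)}>T_k\},\qquad\sup\emptyset=0.$$
The function $r_k$ is $1$-Lipschitz and $\{r_k>0\}=O_k$. Hence $B(x,r_k(x))\subset O_k$. For large $k$, $r_k\equiv0$. Hölder's inequality, doubling the ball, and the maximal theorem give, respectively,
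$$r_k\le C/T_k,\qquad r_{k-1}\ge2r_k,\qquad\sum_kT_k^n|O_k|\le C.\tag{3.1}$$
Every ball in the definition of $r_k$ meets $B_2$ and has radius at most $C/T_k$. Thus $O_k$ is bounded.

Put $V(x,t)=\langle Dv\rangle_{B(x,t)}$, with $V(x,0)=Dv(x)$. For $t\ge r_k(x)$ we have $\langle F\rangle_{B(x,t)}\le T_k$, so $|D_xV|,|\partial_tV|\le T_k$. Therefore $V_k(x)=V(x,r_k(x))$ is $2T_k$-Lipschitz, and $Y_k=V_{k+1}-V_k$ satisfies
$$|Y_k|\le T_{k+1}r_k\le C,\qquad\operatorname{Lip}Y_k\le4T_{k+1}.$$
The field $V_0$ is $2$-Lipschitz and vanishes outside a ball of universal radius, so $|V_0|\le C$. Consequently
$$Dv=V_M+\sum_{k\ge M}Y_k,\qquad|V_M|\le CM,\tag{3.2}$$
where the sum is finite.

**Step 2: concentration radii.** Let $\rho$ be the measure $(F^*)^n\,dx$. Its total mass is at most $C$. For $x\in O_k$ define $d_k(x)\in(0,r_k(x))$ by
$$\rho(B(x,d_k(x)))=\tfrac34\,\rho(B(x,r_k(x))).$$
Set $d_k=0$ outside $O_k$. We claim that
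$$\sum_kT_kd_k(x)\le C\quad\text{for every }x.\tag{3.3}$$

Fix $x$ and put $m_k=\rho(B(x,r_k(x)))^{1/n}$. This sequence is nonincreasing, and $cT_kr_k\le m_k\le C$. If $x\in O_k$, choose $l\ge0$ with $r_{k+l+1}\le d_k<r_{k+l}$. Then $m_{k+l+1}\le(3/4)^{1/n}m_k$, so
$$T_kd_k\le2^{-l}T_kr_k\le C2^{-l}(m_k-m_{k+l+1}).$$
For each fixed $l$ we have $\sum_k(m_k-m_{k+l+1})\le C(l+1)$. Summing over $l$ proves (3.3).

**Step 3: centers.** For each $k$ there is a set $Z_k\subset O_k$ such that the balls $B(z,r_k(z)/6)$, $z\in Z_k$, are disjoint and
$$\min\{r_k(x),\operatorname{dist}(x,Z_k)\}\le100\,d_k(x)\quad\text{for all }x.\tag{3.4}$$

To see this, drop the index $k$ and let $P=\{x\in O:d(x)\le r(x)/100\}$. Outside $P$, (3.4) is automatic. For $x,y\in P$ write $x\sim y$ if $|x-y|\le\frac13\max\{r(x),r(y)\}$.

Suppose $x\sim y$. The smaller of $r(x),r(y)$ is at least $2/3$ of the larger. Hence both $B(x,d(x))$ and $B(y,d(y))$ lie in $I=B(x,r(x))\cap B(y,r(y))$. Each has $\rho$-measure at least $\frac34\rho(I)>0$, so they intersect. Thus
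$$|x-y|\le d(x)+d(y)\le\tfrac1{50}\max\{r(x),r(y)\}.\tag{3.5}$$
In particular $r(x)/r(y)\le50/49$. The triangle inequality now shows that $\sim$ is transitive, so it is an equivalence relation.

On each class $r$ is bounded below. Since $\rho$ has bounded density, $\inf d>0$ on that class. Choose from each class one point $z$ with $d(z)\le2\inf d$, and let $Z$ consist of these points. Inequivalence gives the disjointness. If $x\sim z$, then (3.5) gives $|x-z|\le3d(x)$. This proves (3.4).

**Step 4: the correction.** Let $\tau=\lambda/\Lambda$. Fix $R\ge1$, to be chosen below, and an integer $L$ with $2^L\ge18R$. Define $\chi\in C^{1,1}([0,\infty))$ by $\chi=0$ on $[2R,\infty)$ and
$$-\chi'(t)=\begin{cases}t,&0\le t\le1,\\ t^{-\tau},&1\le t\le R,\\ R^{-\tau}(2-t/R),&R\le t\le2R.\end{cases}$$
Then $|\chi|\le2R$ and $|\chi'|\le1$. The Hessian of $\chi(|x|)$ has eigenvalues $\chi''$ and $\chi'/t$. Hence
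$$|D^2\chi(|x|)|\le1,\qquad\mathcal M^+\chi(|x|)\le\Lambda R^{-1-\tau}.\tag{3.6}$$
Indeed, $\mathcal M^+\chi(|x|)\le0$ in $B_R$, because $\Lambda\tau\le(n-1)\lambda$.

For $k\ge M$ and $z\in Z_{k-L}$ with $r:=r_k(z)>0$, set
$$\hat z=z-Y_k(z)/T_{k+1},\qquad\eta_{k,z}(x)=T_{k+1}r^2\chi(|x-\hat z|/r).$$
Since $|z-\hat z|\le r$, we have $D\eta_{k,z}(z)=-Y_k(z)$. Also, $\eta_{k,z}$ vanishes outside
$$B(z,3Rr)\subset B(z,r_{k-L}(z)/6).$$
For fixed $k$ these balls are disjoint and lie in a bounded set. So $\eta_k=\sum_z\eta_{k,z}$ converges in $C^1$, and $D\eta_k$ is $T_{k+1}$-Lipschitz. Let $\eta=\sum_{k\ge M}\eta_k$, which is a finite sum.

The field $X_k=Y_k+D\eta_k$ is $5T_{k+1}$-Lipschitz, vanishes on $Z_{k-L}$, and satisfies $|X_k|\le3T_{k+1}r_{k-L}$. By (3.4),
$$|X_k|\le500\,T_{k+1}d_{k-L}\le C_RT_{k-L}d_{k-L}.$$
Now (3.2) and (3.3) give $|D(v+\eta)|\le CM+C_R$.

**Step 5: the error.** Let $U_k$ be the union of the balls $B(z,3Rr_k(z))$ used at level $k$. The balls $B(z,r_k(z))$ are disjoint subsets of $O_k$, so $|U_k|\le(3R)^n|O_k|$.

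Put $H=\sum_{k\ge M}T_{k+1}\mathbf 1_{U_k}$. Since $T_k$ grows geometrically, $H^n\le C\sum_kT_k^n\mathbf 1_{U_k}$. Thus $\|H\|_n\le CR$ by (3.1).

By (3.6), $|D^2\eta|\le H$ and $g\le\Lambda R^{-1-\tau}H$. Hence $\|g\|_n\le CR^{-\tau}$, which is at most $\delta$ for a suitable $R=R(\delta)$. Finally, (3.1) gives
$$|\{H>0\}|\le C_R\sum_{k\ge M}T_k^{-n},\qquad|\eta|\le C_R\sum_{k\ge M}T_k^{-1}.\qquad\square$$

*Proof of Theorem 4.* We may assume that $E=1$ and that $M$ is an integer. Starting with $v_0=v$, we construct functions $v_i$ with $\|v_i\|_{W^{2,n}(B_1)}\le2^{-i}$.

By extension and mollification, write $v_i=\bar v_i+s_i$ on $B_1$, where
$$\bar v_i\in C_c^\infty(B_2),\qquad\|D^2\bar v_i\|_n\le C2^{-i},\qquad\|s_i\|_{W^{2,n}(B_1)}\le2^{-i-2}.$$
Lemma 3.1, applied after normalizing $\bar v_i$, gives $\eta_i$ and $g_i$. Put $z_i=G_{B_2}g_i$ and $v_{i+1}=s_i+z_i$. By (F2), $\|z_i\|_{W^{2,n}(B_1)}\le C\delta2^{-i}$. A small universal $\delta$ therefore closes the induction.

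We have $\mathcal M^+(\eta_i+z_i)\le0$. By (F1) and Hölder's inequality,
$$|z_i|\le C\|g_i\|_n\,|\{g_i>0\}|^{1/p_0-1/n}\le C2^{-i}e^{-cM}.$$
Hence $\eta=\sum_i(\eta_i+z_i)$ converges in $W^{2,n}(B_1)$, is a supersolution, and has the stated bounds. Telescoping gives
$$v+\eta=\sum_i(\bar v_i+\eta_i).$$
The $i$-th term has $C^1(\overline B_1)$ norm at most $CM2^{-i}$. $\square$

Theorem 4 scales to any ball. Applying it with $M=1$ to $v=G_{2B}g$ gives the following.

**Corollary 3.2.** *Let $B$ be a ball and $0\le g\in L^n(B)$. There is $\phi\in W^{2,n}(B)\cap C^1(\overline B)$ with $\mathcal M^+\phi\le-g$ and $\|\phi\|_{C^1}\le C_B\|g\|_n$.*

## 4. Maximum principles and improvement of flatness

*Proof of Theorem 5.* We follow the approximation scheme of [CCKS, KS], using Corollary 3.2 for the correctors. Assume $f\ge0$, and fix
$$0<K<(\max_{\overline U}u-\max_{\partial U}u)/\operatorname{diam}U.$$
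If there is no such $K$, there is nothing to prove.

Let $\Gamma_K(v)$ be the set of points at which $v-p\cdot x$ attains its maximum over $\overline U$ for some $|p|\le K$. Then $\Gamma_K(u)$ is a compact subset of $\Gamma\subset U$. If $v_j\to u$ uniformly, every neighborhood of $\Gamma_K(u)$ contains $\Gamma_K(v_j)$ for large $j$.

Choose nonnegative $\gamma_j,f_j\in C_c(\mathbb R^n)$ converging to $\gamma,f$ in $L^n$. Apply Corollary 3.2 on a ball containing $U$ to
$$(K+2)|\gamma-\gamma_j|+|f-f_j|.$$
This gives $\phi_j$ with $\delta_j=\|\phi_j\|_{C^1}\to0$. Put $u_j=u-\phi_j$.

Suppose $\psi\in C^2$ touches $u_j$ from above at $y\in U$, with $|D\psi(y)|\le K$. For large $j$, $|D(\psi+\phi_j)|\le K+2$ near $y$. Testing $u$ with $\psi+\phi_j$ therefore yields
$$\mathcal M^+\psi+\gamma_j(|D\psi|+\delta_j)+f_j\ge0\quad\text{at }y.\tag{4.1}$$

Let $v_j(x)=\max_{y\in\overline U}\{u_j(y)-|x-y|^2/(2s_j)\}$. Choose $s_j\to0$ so fast that $v_j\to u$ uniformly and that $\gamma_j,f_j$ vary by at most $1/j$ over distances $Ks_j$.

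The function $v_j$ is semiconvex. For large $j$, $Dv_j$ is Lipschitz on $\Gamma_K(v_j)\Subset U$ and maps this set onto $\overline B_K$. At almost every $x\in\Gamma_K(v_j)$ we have $D^2v_j(x)\le0$, and the second-order jet of $v_j$ at $x$ is a superjet of $u_j$ at $x+s_jDv_j(x)$. So (4.1) gives
$$\lambda\operatorname{tr}(-D^2v_j)\le\hat\gamma_j|Dv_j|+\hat f_j,$$
where $\hat\gamma_j\to\gamma$ and $\hat f_j\to f$ in $L^n(U)$. The area formula and the arithmetic–geometric mean inequality give, for $m>0$,
$$\int_{B_K}\frac{dp}{|p|^n+m^n}\le C(n,\lambda)\int_{\Gamma_K(v_j)}\big(\hat\gamma_j^n+m^{-n}\hat f_j^n\big).$$
Take $m>\|f\|_{L^n(\Gamma)}$ and let $j\to\infty$. We obtain $\log(1+K^n/m^n)\le C(n,\lambda)(\|\gamma\|_n^n+1)$. Letting $m$ and $K$ tend to their limiting values proves the theorem. $\square$

For the boundary theory we need only the following comparison lemma.

**Lemma 4.1.** *Let $U\subset B_1$ be open, and let $u\in C(\overline U)$ be a $(\gamma,f)$-subsolution with $\|\gamma\|_n\le c$. Let $v\in W^{2,n}_{\rm loc}(U)\cap C(\overline U)$ satisfy $\mathcal M^+v\le0$ and $|Dv|\le K$. Then*
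$$\sup_U(u-v)\le\sup_{\partial U}(u-v)+C(\|f\|_n+K\|\gamma\|_n).$$

*Proof.* Let $C_0$ be the constant of Corollary 3.2 for $B_1$, and take $c=1/(2C_0)$. Fix $P>2C_0(\|f\|_n+K\|\gamma\|_n)$. Apply the corollary to $|f|+(K+P)\gamma+s$. For small $s>0$ it gives $\phi$ with $\|\phi\|_{C^1}\le P$. Now (MP) applies to $\psi=v+\phi$ and gives the inequality with error $2P$. $\square$

The next lemma uses the compactness method of [SS, BMW]. From now on put $J=n\Lambda/\lambda$, so that
$$\mathcal M^+(|x'|^2-Jx_n^2)=-2\Lambda.$$

**Lemma 4.2.** *For $0<\alpha<\alpha_0$ there are $\delta>0$ and a dyadic number $\theta\le1/2$ with the following property. Suppose that*
$$B_1\cap\{x_n>\delta\}\subset\Omega\subset B_1\cap\{x_n>-\delta\},$$
*that $u\in C(\overline\Omega)\cap S^*(\gamma,f)$ with $|u|\le1$ and $\|\gamma\|_n,\|f\|_n\le\delta$, and that $|u|\le\delta$ on $\partial\Omega\cap B_1$. Then $|u-ax_n|\le\theta^{1+\alpha}$ in $\Omega\cap B_\theta$ for some $a$.*

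*Proof.* **Interior oscillation.** First let $u\in C(\overline B_1)\cap S^*(\gamma,f)$ have oscillation $Q$. After adding a constant and possibly changing sign, we have $0\le u\le Q$, and $E=\{u\le Q/2\}\cap\overline B_{1/2}$ has measure at least $\frac12|B_{1/2}|$.

Solve $\mathcal M^-z=-\mathbf 1_E$ in $B_1$ with zero boundary values. By (F2) and (F4), $\|z\|_{C^1}\le C$ and $z\ge c$ in $B_{1/2}$. Apply Lemma 4.1 in $B_1\setminus E$ with $v=Q(1-z/(2\sup z))$. For small $\|\gamma\|_n$ this gives
$$\operatorname*{osc}_{B_{1/2}}u\le(1-c)\operatorname*{osc}_{B_1}u+C\|f\|_n.$$
Since $\|\gamma\|_n$ is scale invariant, iteration gives a uniform interior Hölder estimate.

**Boundary bound.** Now let $u$ be as in the lemma. For $|y'|\le3/4$ put $s=x_n+\delta$ and
$$v=C\big(|x'-y'|^2+Js(3-s)\big).$$
This supersolution is nonnegative on $\overline\Omega$. For large $C$ it is at least $1$ on $\overline\Omega\cap\partial B_1$. Lemma 4.1, evaluated at $x'=y'$, gives
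$$|u|\le C(x_n^++\delta)\quad\text{in }\Omega\cap B_{3/4}.\tag{4.2}$$

**Compactness.** Take any sequence $(u_j,\Omega_j)$ satisfying the hypotheses with $\delta_j\to0$. A subsequence converges locally uniformly in $B_1^+$ to some $u_\infty$. Extend $u_\infty$ by zero to $x_n\le0$. By (4.2), it is continuous in $B_{3/4}$, and $\sup_{\Omega_j\cap B_{1/2}}|u_j-u_\infty|\to0$.

Suppose $\psi\in C^2$ and $u_\infty-\psi$ has a strict local maximum at a point of $B_1^+$ where $\mathcal M^+\psi<0$. Lemma 4.1, applied to $u_j$ and $\psi$ on a small ball, gives a contradiction as $j\to\infty$. The same argument applies to $-u_\infty$. Thus (F5) gives
$$|u_\infty-ax_n|\le C\theta^{1+\alpha_0}\quad\text{in }B_\theta^+.$$
Fix $\theta$ with $C\theta^{\alpha_0}\le\theta^\alpha/2$. Then the conclusion holds for large $j$ along the subsequence, so no sequence of counterexamples exists. $\square$

## 5. A Lipschitz barrier

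**Lemma 5.1.** *Let $0\le g\in L^n$ vanish outside $A$. Put $w=G_{B_8^+}g$ and $\kappa=w(2e_n)$. Then*
$$w\ge c\kappa x_n\ \text{ in }B_4^+,\qquad w\le C\kappa\ \text{ in }B_{2/5}^+\cup(B_6^+\setminus B_{3/2}).$$

*Proof.* Let $y=2e_n$ or $y=e_n/4$. Harnack's inequality gives $w\ge cw(y)$ in $B(y,1/8)$. Since $w\ge0$ and $\mathcal M^-w\le0$, the usual radial Hopf barriers give $w\ge cw(y)x_n$ in $B_4^+$. This proves the first assertion, and it also gives $w(e_n/4)\le C\kappa$.

Harnack chains avoiding $A$ now give $w\le C\kappa x_n^{-m}$ in $B_{9/20}^+$ and in $B_7^+\setminus B_{5/4}$, with $m$ universal. Away from $\overline A$, the extension of $w$ by zero across $x_n=0$ is a subsolution. The local maximum principle with exponent $1/(2m)$ proves the second assertion. $\square$

**Lemma 5.2.** *Let $g,\kappa$ be as above, with $\varepsilon=\|g\|_n\le1$. Let $0\le\delta\le1/100$ and $\mu=\kappa+\delta+\varepsilon^n$. There is $\Phi\in C^1\cap W^{2,n}(\mathbb R^n)$, supported in $\{1/16\le|x|\le5\}$, such that*
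$$\mathcal M^+\Phi\le-g+C\mu\ \text{ in }\{x_n>-\delta\},\qquad|\Phi|\le C\mu\ \text{ on }\{|x_n|\le\delta\}.$$
*Moreover, $|\Phi|\le C\varepsilon$ and $|D\Phi|\le C\varepsilon^{1/2}$ everywhere.*

*Proof.* Assume $\varepsilon>0$. Put $D_R=B_R\cap\{x_n>-\delta\}$ and $w=G_{D_8}g$. By (F2), $\|w\|_{W^{2,n}(D_6)}\le C\varepsilon$.

We also have $0\le w\le G_{D_{10}}g$, and the latter function has $W^{2,n}(D_9)$ norm at most $C\varepsilon$. Functions in $W^{2,n}$ are log-Lipschitz. Therefore
$$w\le C\varepsilon\delta\log(1/\delta)\le C(\delta+e^{-1/\varepsilon})\le C\mu\quad\text{on }\overline D_8\cap\{x_n\le\delta\}.\tag{5.1}$$
For the middle inequality, consider separately $\delta\ge e^{-1/\varepsilon}$ and $\delta<e^{-1/\varepsilon}$.

By comparison, $w\le G_{B_8^+}g+C\mu$ in $B_8^+$. Lemma 5.1 and (F2) with $p>n$ then give
$$w+|Dw|\le C\mu\quad\text{on }D_6\cap\big(\{|x|\le\tfrac14\}\cup\{3\le|x|\le4\}\big).\tag{5.2}$$

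Extend $w$ to $B_6$ with $W^{2,n}$ norm at most $C\varepsilon$. Theorem 4 with $M=\varepsilon^{-1/2}$ gives a supersolution $\eta$ such that $w+\eta\in C^1$ and
$$|D(w+\eta)|\le C\varepsilon^{1/2},\qquad|\eta|\le C\varepsilon^{2n},\qquad\|\eta\|_{W^{2,n}}\le C\varepsilon.$$
By interpolation, $\|\eta\|_{W^{1,n}}\le C\varepsilon^n$.

Let $\zeta$ be a cutoff supported in $\{1/8\le|x|\le4\}$ and equal to $1$ on $\{1/4\le|x|\le3\}$. By (5.2), in $\{x_n>-\delta\}$ we have
$$\mathcal M^+\big(\zeta(w+\eta)\big)\le-g+C\mu+\tilde g,\qquad\tilde g=C(|\eta|+|D\eta|)\mathbf 1_{\operatorname{supp}\zeta}.$$
Corollary 3.2 on $B_6$ gives $\phi$ with $\mathcal M^+\phi\le-\tilde g$ and $\|\phi\|_{C^1}\le C\varepsilon^n$. Let $\tilde\zeta$ be a cutoff supported in $\{1/16\le|x|\le5\}$ and equal to $1$ on $\operatorname{supp}\zeta$. Then
$$\Phi=\zeta(w+\eta)+\tilde\zeta\phi$$
has all the stated properties. The bound on $\{|x_n|\le\delta\}$ follows from (5.1). $\square$

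**Proposition 5.3.** *Let $\Omega$ be $\omega$-flat, and suppose that $\sigma:=\sigma(1)$ is smaller than a universal constant. There is $W\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ such that*
$$\mathcal M^+W\le-h,\qquad|DW|\le\tfrac12,\qquad|W|\le C\sigma|x|\quad\text{in }\Omega,$$
*and $W\ge|x|\omega(|x|)$ on $\partial\Omega\cap B_1$.*

*Proof.* For $k\ge0$ apply Lemma 5.2 with $g=h_k\mathbf 1_A$ and $\delta_k=8\omega(\min\{1,2^{3-k}\})$. Call the resulting objects $\Phi_k,\varepsilon_k,\mu_k$. Since $\sum\varepsilon_k^n=\|h\|_n^n$, we have $\sum\mu_k\le C\sigma$. Put
$$\Phi(x)=\sum_k2^{-k}\Phi_k(2^kx),\qquad\nu(x)=\sum_k\mu_k\mathbf 1_{\{1/16\le2^k|x|\le8\}}.$$
Note that $\nu(x)\ge\omega(|x|)$ for $0<|x|\le1$.

Where $2^k|x|\le8$, flatness gives $2^kx_n>-\delta_k$ in $\Omega$ and $2^k|x_n|\le\delta_k$ on $\partial\Omega\cap B_1$. The supports of the summands have bounded overlap. Hence
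$$\mathcal M^+\Phi\le-h+C\nu/|x|\ \text{ in }\Omega,\qquad|\Phi|\le C\nu|x|\ \text{ on }\partial\Omega\cap B_1.\tag{5.3}$$
Also $|\Phi|\le C\sigma|x|$ and $|D\Phi|\le C\sigma^{1/2}$.

We remove the errors in (5.3) with an explicit function. Set
$$\mu(t)=\sum_k\mu_k\frac{2^kt}{(1+2^kt)^{3/2}},\qquad m(t)=\int_0^t\frac{\mu(r)}r\,dr.$$
Then $\mu+m\le C\sigma$, $-\mu/2\le t\mu'\le\mu$, and $t^2|\mu''|\le C\mu$. In particular $|m''|\le\frac32\mu/t^2$.

For a small universal $s>0$, let $\varrho=x_n+s|x|$ on the cone $\{x_n>-s|x|/2\}$. On this cone $|x_n|\le\varrho$ and $s|x|/2\le\varrho\le2|x|$. Moreover $|D\varrho-e_n|\le s$ and $|D^2\varrho|\le s/|x|$. Therefore
$$D^2\big(x_nm(\varrho)\big)=\big(2m'(\varrho)+x_nm''(\varrho)\big)e_n\otimes e_n+O(s)\frac{\mu(\varrho)}\varrho.$$
The coefficient of $e_n\otimes e_n$ is at least $\mu(\varrho)/(2\varrho)$. So we can fix $s$ such that
$$\mathcal M^-\big(x_nm(\varrho)\big)\ge\frac\lambda4\,\frac{\mu(\varrho)}\varrho.$$

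We also have $|D^2(\varrho\mu(\varrho))|\le C\mu(\varrho)/\varrho$ and $\mu(\varrho)\ge c\nu$. For a large universal $K$, the function $\Psi=\varrho\mu(\varrho)-Kx_nm(\varrho)$ thus satisfies
$$\mathcal M^+\Psi\le-c\nu/|x|,\qquad\Psi\ge c\nu|x|-C\sigma|x_n|,\qquad|D\Psi|+|\Psi|/|x|\le C\sigma.$$

For small $\sigma$ the cone contains $\overline\Omega\setminus\{0\}$. On $\partial\Omega\cap B_1$ we have $|x_n|\le\nu|x|$, so $\Psi\ge\frac c2\nu|x|$ there. Take $W=\Phi+K'\Psi$ with $K'$ large and universal. The required inequalities follow from (5.3), with $|DW|\le C\sigma^{1/2}\le\frac12$. $\square$

**Corollary 5.4.** *Let $\Omega$ be $\omega$-flat, with $\sigma=\sigma(1)$ universally small. Let $u\in C(\overline\Omega)\cap S^*(h,Nh)$ satisfy $|u|\le N|x|\omega(|x|)$ on $\partial\Omega\cap B_1$. Then*
$$|u(x)|\le C(\sup|u|+N\sigma)|x|.$$

*Proof.* Let $b=|x|^2+(J+1)x_n(1-x_n)$. Then $\mathcal M^+b=-2\Lambda$. For a universal $C_1$, we have $|Db|\le C_1$ and $b\ge|x|^2-C_1|x|\omega(|x|)$ on $\overline\Omega$.

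For $P>0$ put $Q=2(N+C_1P)$ and $\psi=Pb+QW$. Then
$$\mathcal M^+\psi+h|D\psi|+Nh\le-2\Lambda P+h(-Q+C_1P+Q/2+N)=-2\Lambda P.$$
On $\partial\Omega\cap B_1$ we have $\psi\ge N|x|\omega(|x|)$. On $\overline\Omega\cap\partial B_1$ we have $\psi\ge P/2-CN\sigma$, provided $\sigma$ is small.

By (MP), $|u|\le\psi$ whenever $P>2(\sup|u|+CN\sigma)$. Since $\psi\le C(P+N\sigma)|x|$, the result follows. $\square$

## 6. Proof of Theorem 2

Let $r$ be dyadic. Replacing $(\Omega,h,\omega)$ by $(r^{-1}(\Omega\cap B_r),\,rh(r\cdot),\,\omega(r\cdot))$ replaces $\sigma$ by $\sigma(r\cdot)$. We may therefore assume $\sigma(1)\le\sigma_0$, at the cost of a constant depending on $r_0$. For $|x|\ge r_0/2$ the estimate follows from the bounds on $u$, $\ell$ and $a$, because $\vartheta(t)\ge t^\alpha$.

After subtracting $\ell$ and dividing by $3N$, we may also assume
$$u\in S^*(h,h),\qquad|u|\le1,\qquad|u|\le|x|\omega(|x|)\ \text{ on }\partial\Omega\cap B_1.$$
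Corollary 5.4 gives $|u|\le C|x|$.

For dyadic $r$ let
$$E(r)=\min_a\ r^{-1}\sup_{\Omega\cap B_r}|u-ax_n|,$$
and let $a_r$ be a minimizer. Then $E(r)\le C$. Evaluating at $re_n/2$ gives $|a_r|\le C$.

The function $u_r(x)=r^{-1}u(rx)-a_rx_n$ belongs to $S^*(rh(r\cdot),\,Crh(r\cdot))$, and its supremum norm is $E(r)$. On the rescaled boundary inside $B_1$ it is bounded by $C|x|\omega(r|x|)$. Take $\sigma_0\le\delta$ and apply Lemma 4.2 to $u_r/(E(r)+C\sigma(r)/\delta)$. This gives
$$E(\theta r)\le\theta^\alpha E(r)+C\sigma(r),$$
which is trivial if the denominator vanishes.

Since $\sigma$ is nondecreasing, for $i\ge1$ we have
$$\theta^{-i\alpha}\sigma(\theta^i)\le C\int_{\theta^i}^{\theta^{i-1}}\frac{\sigma(t)}{t^{1+\alpha}}\,dt.$$
Iteration therefore gives $E(r)+\sigma(r)\le C\vartheta(r)$ for $r=\theta^j$.

The numbers $E(\theta^j)$ need not be summable, so convergence of the slopes requires the barrier again. Corollary 5.4, applied to $u_r$, gives
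$$|u(x)-a_rx_n|\le C\vartheta(r)|x|\qquad(x\in\Omega\cap B_r,\ r=\theta^j).\tag{6.1}$$
Use (6.1) for two such radii $r,r'$ at a point $te_n$ with $t$ small. We get $|a_r-a_{r'}|\le C(\vartheta(r)+\vartheta(r'))$. Hence $a_r$ converges to some $a$, and $|a_r-a|\le C\vartheta(r)$.

Given $x\in\Omega$, choose $r=\theta^j$ with $\theta r\le|x|<r$. Then $\vartheta(r)\le\theta^{-\alpha}\vartheta(|x|)$, and (6.1) proves the theorem. $\square$

## 7. Proof of Theorem 1

Theorem 2 with $h=\gamma+|f|$ and $N$ large gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is immediate.

### The Hopf lemma when the series converges

Take $h=\gamma$. After a dyadic rescaling, $\sigma=\sigma(1)$ is as small as we wish.

Let $b=x_n+Jx_n^2-|x'|^2$. In $\overline B_1$ we have $b\le C_1|x_n|$ and $|Db|\le C_1$. There is a universal $s>0$ such that $b\le-1/2$ on $\partial B_1\cap\{|x_n|\le s\}$. Put $\xi=b-2C_1W$. Then
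$$\mathcal M^+(-\xi)+\gamma|D\xi|\le-2\Lambda.$$

For small $\sigma$, we have $\xi\le0$ on $\partial\Omega$ outside the cap $\partial B_1\cap\{x_n\ge s\}$. This cap corresponds to a compact subset of the original domain, so $u$ has a positive minimum on it. By (MP), $u\ge c_u\xi$ for some $c_u>0$. Finally, $\xi(te_n)\ge(1-C\sigma)t\ge t/2$.

### Necessity

Write $G=G_{B_1^+}$. We need three lemmas.

**Lemma 7.1.** *If $0\le g\in L^n$ and $\liminf_{t\downarrow0}Gg(te_n)/t<\infty$, then $\mathcal K(g)<\infty$.*

*Proof.* For $k\ge3$ let $a_k$ be the infimum of $Gg/x_n$ over $B^+_{2^{3-k}}$. The function $2^k(Gg)(2^{-k}x)-a_kx_n$ is nonnegative in $B_8^+$, and $\mathcal M^+$ applied to it equals $-g_k$. By comparison and Lemma 5.1, it is at least $c\kappa_k(g)x_n$ in $B_4^+$. Thus $a_{k+1}\ge a_k+c\kappa_k(g)$. The hypothesis bounds the sequence $a_k$. $\square$

Together with Theorem 2, this shows that $\mathcal K(h)<\infty$ exactly when the single function $Gh$ has a finite normal derivative at $0$.

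**Lemma 7.2.** *Let $u\in W^{2,n}_{\rm loc}(B_1^+)\cap W^{2,n}(B_{1/2}^+)$ vanish on $B'_{1/2}$, and suppose $\liminf_{t\downarrow0}u(te_n)/t>0$. Put $g=\gamma\min\{1,|Du|\}$. If $\mathcal K(g)<\infty$, then $\mathcal K(\gamma)<\infty$.*

*Proof.* For $k\ge1$ put $u_k(x)=2^ku(2^{-k}x)$ and $\varepsilon_k=\|D^2u_k\|_{L^n(A^+)}$. Then $\sum\varepsilon_k^n<\infty$. Define $q$ by $q(1/p_0-1/n)=n$. The Poincaré–Sobolev inequalities give affine functions $\ell_k$ with
$$\|u_k-\ell_k\|_{L^\infty(A^+)}+\|Du_k-D\ell_k\|_{L^q(A^+)}\le C\varepsilon_k.$$
Evaluating at $3e_n/4$ and $3e_1/4$ shows that $|D\ell_k|\ge2s$ for some $s\in(0,1)$ and all large $k$. Hence $E_k=A^+\cap\{|Du_k|<s\}$ has measure at most $C_s\varepsilon_k^q$.

On $A^+$ we have $\gamma_k\le g_k/s+\gamma_k\mathbf 1_{E_k}$. By (F1) and Hölder's inequality,
$$\kappa_k(\gamma)\le s^{-1}\kappa_k(g)+C\|\gamma\|_n|E_k|^{1/p_0-1/n}\le s^{-1}\kappa_k(g)+C_s\|\gamma\|_n\varepsilon_k^n.$$
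The right side is summable. $\square$

**Lemma 7.3.** *For each choice of sign there is $0\le g\in L^n(B_1^+)$ such that $u=x_n\pm Gg$ belongs to $S^*(\gamma,f)$ and*
$$g=|f|+\gamma\min\{1,|Du|\}.$$

*Proof.* On the closed convex set $\{0\le g\le|f|+\gamma\}\subset L^n(B_1^+)$ consider the self-map
$$g\longmapsto|f|+\gamma\min\{1,|e_n\pm DGg|\}.$$
By (F2) and Rellich's theorem, every sequence $g_j$ in this set has a subsequence along which $DGg_j$ converges a.e. If $g_j\to g$ in $L^n$, the limit is $DGg$ by (F1). Dominated convergence shows that the map is compact and continuous. Schauder's theorem gives a fixed point.

Both $v=u$ and $v=-u$ then satisfy $\mathcal M^+v+\gamma|Dv|+|f|\ge0$ a.e. It remains to check that such a strong subsolution $v$ is a viscosity subsolution.

Suppose that $v-\psi$ has a local maximum at $y$, while $\mathcal M^+\psi+\gamma|D\psi|+|f|\le-2n\Lambda t<0$ a.e. near $y$. For small $r$, the function $z=v-\psi-t|x-y|^2$ satisfies
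$$\mathcal M^+z+\gamma|Dz|\ge-2tr\gamma\quad\text{in }B(y,r).$$
The classical ABP principle gives $tr^2\le Ctr^2\|\gamma\|_{L^n(B(y,r))}$. This is false for small $r$. $\square$

*Proof that (c) implies (a).* Take $u=x_n+Gg$ from Lemma 7.3. It vanishes on $B_1'$, satisfies $u\ge x_n$, and belongs to $W^{2,n}(B^+_{1/2})$ by (F2).

By (c) and Lemma 7.1, $\mathcal K(g)<\infty$. Hence both $\mathcal K(|f|)$ and $\mathcal K(\gamma\min\{1,|Du|\})$ are finite. Lemma 7.2 gives $\mathcal K(\gamma)<\infty$, and subadditivity gives $\mathcal K(\gamma+|f|)<\infty$.

Next let $u$ be the Poisson extension to the upper half-space of $|x'|\omega(|x'|)$, continued by the constant $\omega(1)$ for $|x'|>1$. This harmonic function belongs to $S^*(\gamma,f)$. By monotone convergence,
$$\lim_{t\downarrow0}\frac{u(te_n)}t\ge c\int_0^1\frac{\omega(r)}r\,dr.$$
So (c) forces $\omega$ to be Dini.

*Failure of the Hopf lemma when $\mathcal K(\gamma)=\infty$.* Take $f=0$ and $u=x_n-Gg$ in Lemma 7.3. Then $\mathcal M^-u=\gamma\min\{1,|Du|\}$. Thus $u$ is a strong solution of a homogeneous linear equation with drift $|b|\le\gamma$, and $u=x_n$ on $\partial B_1^+$. The ABP principle and Harnack's inequality give $u>0$ in $B_1^+$.

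It follows that $Gg\le x_n$, so $\mathcal K(g)<\infty$ by Lemma 7.1. If $\liminf u(te_n)/t$ were positive, Lemma 7.2 would give $\mathcal K(\gamma)<\infty$. Hence this lower limit is $0$. $\square$

The counterexamples above are strong solutions, and strong solutions are viscosity solutions. Theorem 1 therefore also holds with $S^*(\gamma,f)$ replaced by its subclass of strong solutions.

## 8. Proof of Proposition 3

By scaling, it suffices to estimate $w(2e_n)$, where $w=G_{B_8^+}g$ and $g=h_k\mathbf 1_A$.

**(i)** We have $\lambda\Delta w\le\mathcal M^+w=-g$, with equality when $\lambda=\Lambda$. On $A^+$, the Green function of $B_8^+$ with pole $2e_n$ is comparable to $x_n$. So $\kappa_k(h)\ge c\int_{A_k^+}x_n|x|^{-n}h$, and the reverse inequality holds up to a constant when $\lambda=\Lambda$. Sum over $k$.

**(ii)** For $j\ge0$ let $g^j=g\mathbf 1_{\{2^{-j-1}<x_n\le2^{-j}\}}$. By the maximum principle, $G_{B_8^+}g^j$ attains its maximum in $\overline A\cap\{0\le x_n\le2^{-j}\}$. By (F2) and the embedding $W^{2,p}\subset C^{0,2-n/p}$, this maximum is at most
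$$C2^{-j(2-n/p)}\|g^j\|_p\le C2^{-j(2-n/p-\beta)}\|x_n^\beta g\|_{L^p(A^+)}.$$
Sum over $j$, using subadditivity.

**(iii)** Write $a=a_k$, $t=t_k$, $y=3e_n/4$ and $\tau=(n-1)\lambda/\Lambda$. Let
$$\varphi'(s)=-\frac a{n\lambda}\min\{s/t,(t/s)^\tau\}.$$
A direct computation gives $\mathcal M^+\varphi(|x-y|)=-g$ in $\mathbb R^n$. By comparison, $w\le\varphi(|x-y|)-\varphi(9)$ in $B_8^+$. Hence $w(2e_n)\le Cat^\tau$.

Similarly, $w\ge\varphi(|x-y|)-\varphi(1/4)$ in $B(y,1/4)$. Hence $w\ge cat^\tau$ in $B(y,1/8)$. Radial Hopf barriers then give $w(2e_n)\ge cat^\tau$. $\square$
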